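\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\def\R{\mathbb R}\def\Z{\mathbb Z}\def\T{\mathbb T}
\def\M{\mathcal M}\def\Sel{\mathcal S}\def\U{\mathcal U}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{Flattening without extra petals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be an expanding map of the circle. A flower with $p$ petals is the closure of the image of a right inverse of $T$ with $p$ jumps. A function can be flattened on a flower if it is cohomologous there to a constant. Harriss and Jenkinson proved that a Lipschitz function with a Sturmian maximizing measure can be flattened on a one-petal flower carrying that measure, and asked whether this extends to general flowers.

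We show that it does, with no increase in the number of petals. Suppose that $\mu$ maximizes the integral of a H\"older function $f$, perhaps only locally, among the invariant measures carried by flowers with at most $p$ petals. Then $f$ can be flattened on a flower which carries $\mu$ and has at most $p$ petals. Neither uniqueness nor ergodicity of $\mu$ is required. We also determine which measures are the only invariant measure carried by some flower.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $T$ be an expanding map of the circle $\T=\R/\Z$, and let $f:\T\to\R$ be continuous. A $T$-invariant Borel probability measure is \emph{maximizing} if it gives $f$ the largest possible integral, which we denote by $\alpha(f)$ (see \cite{survey} for a survey). For Lipschitz $f$, such measures are usually studied through a Lipschitz solution $\varphi$ of the equation
\[
\varphi(x)+\alpha(f)=\max_{y\in T^{-1}(x)}(f+\varphi)(y)
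\]
(see \cite{bousch,walters,clt}). The pre-image which realises this maximum may jump infinitely often as $x$ moves round the circle. The present article is about what can be achieved when only $p$ jumps are allowed.

A choice of pre-images with $p$ jumps has as its image, after closure, a union of $p$ disjoint arcs. This set is a \emph{$p$-flower}, and the arcs are its \emph{petals}. Flowers were introduced by Br\'emont \cite{bremont1,bremont2}. We say that $f$ can be \emph{flattened} on a flower $F$ if $f+\varphi-\varphi\circ T$ is constant on $F$ for some continuous $\varphi$, and \emph{Lipschitz flattened} if $\varphi$ can be taken Lipschitz. For $p=1$ this is the pre-Sturmian condition of Bousch \cite{bousch}, later used for instance in \cite{fss}, and the invariant measures carried\footnote{A set \emph{carries} a measure $\mu$ if it contains the topological support $\supp(\mu)$.} by $1$-flowers are the \emph{Sturmian} measures.

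Harriss and Jenkinson \cite{hj} studied flattening when $f$ is Lipschitz and $T$ is Lipschitz and orientation-preserving. They showed that Lipschitz flattening on a $p$-flower amounts to $p$ explicit scalar equations \cite[Thm.~3.6]{hj}. They also showed that if a Sturmian measure is maximizing, then $f$ can be Lipschitz flattened on a $1$-flower which carries it \cite[Thm.~4.9]{hj}. Their proof applies the intermediate value theorem to the single equation of the case $p=1$, and in \cite[Question~4.11]{hj} they asked about other flowers. Specifically, if $\mu$ is the only maximizing measure of $f$, and the only invariant measure carried by some flower, can $f$ be Lipschitz flattened on some flower carrying $\mu$? They asked further whether each invariant measure carried by a flower is the only one carried by a suitable flower.

Flowers have recently reappeared in the work of Gao, Shen and Zhang \cite{gsz} on typical periodic optimization. In the analytic category, they derive an identity in the spirit of the pre-Sturmian condition when the maximizing measure is unique and non-periodic and the associated maximizing set is \emph{Sturmian-like}. Brown \cite{brown} has shown that a non-wandering subsystem is Sturmian-like exactly when it lies in a flower, and has developed the connection with interval exchanges found in \cite{bremont1}. To our knowledge, however, the flattening question of \cite{hj} has remained open for $p\ge2$.

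Our main result, Theorem~\ref{main}, answers it affirmatively in a stronger form. Let $\M_p$ be the set of invariant probability measures carried by flowers with at most $p$ petals. \emph{If $f$ is H\"older, and $\mu\in\M_p$ maximizes the integral of $f$ within $\M_p$, then $f$ can be flattened on a flower which carries $\mu$ and has at most $p$ petals.} The function $\varphi$ has the same H\"older exponent as $f$, so it is Lipschitz when $f$ is. The number of petals is optimal, since $p$ may be taken to be the least number for which $\mu\in\M_p$. Both uniqueness assumptions in the question are dropped, $\mu$ need not be ergodic, and $T$ need not be Lipschitz or orientation-preserving. Moreover $\mu$ need not be a maximizing measure: it is compared only with members of $\M_p$, and in fact only with those concentrated near $\supp(\mu)$. So the result goes beyond \cite[Thm.~4.9]{hj} even for $p=1$.

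Section~\ref{flowers} contains preliminaries. In Section~\ref{level} we show that the maximum of $\int f\,d\nu$ over $\M_p$ is the largest constant to which $f$ can be flattened on a flower with at most $p$ petals (Theorem~\ref{highest}). The proof uses discounting and policy improvement, which are standard in dynamic programming \cite{blackwell,howard} (for discounting in ergodic optimization, cf.~\cite{walters}). The key observation is that an optimal choice of pre-images with at most $p$ jumps has a continuous value function. In Section~\ref{pflowers} a fixed point argument produces a flower carrying the prescribed measure. We then settle the second question: a measure in $\M_p$ is the only invariant measure carried by some flower precisely when its support is uniquely ergodic (Corollary~\ref{isolate}), and this can fail for ergodic measures (Example~\ref{keaneexample}).

\section{Branches, selectors and flowers}\label{flowers}

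Let $\pi:\R\to\T$ be the projection and $d$ the usual distance on $\T$. Throughout, $T:\T\to\T$ is continuous and \emph{expanding}: there is $K>1$ such that $d(Tx,Ty)\ge Kd(x,y)$ whenever $d(x,y)$ is small enough. Invariant measures are always Borel probability measures, and $\|\cdot\|$ is the supremum norm.

A \emph{branch} is a continuous map $\sigma:\R\to\T$ with $T\circ\sigma=\pi$. Since $T$ is a covering map, there are finitely many branches, and each pre-image of $\pi(z)$ equals $\sigma(z)$ for exactly one of them. A branch maps an interval of length $\delta\le1$ homeomorphically onto an arc of length at most $\delta/K$.

\begin{defn}
Following \cite{hj}, a \emph{pre-image selector} is a right inverse $\tau:\T\to\T$ of $T$ with finitely many discontinuities, at each of which the one-sided limits $\tau(z\pm)$ exist, are distinct, and include $\tau(z)$. If there are $p$ discontinuities then $F=\overline{\tau(\T)}$ is a \emph{$p$-flower}; its $p$ components are its \emph{petals}. Let $\Sel_p$ be the set of selectors with at most $p$ discontinuities, and $\M_p$ the set of invariant measures carried by their flowers.
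\end{defn}

Selectors are injective, and $T^{-1}(z)\cap F=\{\tau(z-),\tau(z+)\}$ for every $z$. Any weak$^*$ accumulation point of the measures
\begin{equation}\label{empirical}
\frac1n\sum_{m=1}^n\delta_{\tau^m(z)}
\end{equation}
is $T$-invariant and is carried by $F$.

\begin{notation}
A \emph{$p$-configuration} consists of real numbers $x=(x_j)_{j\in\Z}$ and branches $(\sigma_j)_{j\in\Z}$ such that
\[
x_j\le x_{j+1},\qquad x_{j+p}=x_j+1,\qquad \sigma_{j+p}(z+1)=\sigma_j(z).
\]
It defines $\tau_x\in\Sel_p$ by $\tau_x(\pi z)=\sigma_j(z)$ for $x_j\le z<x_{j+1}$. Put
\[
P_j(x)=\sigma_j([x_j,x_{j+1}]),\qquad F(x)=\bigcup_jP_j(x).
\]
The pre-images of $\pi(z)$ in $F(x)$ are the points $\sigma_j(z)$ with $x_j\le z\le x_{j+1}$. The set $F(x)$ contains the flower of $\tau_x$. If $x_j<x_{j+1}$ and $\sigma_j\ne\sigma_{j+1}$ for all $j$, then it equals that flower and has $p$ petals. Conversely, for each $\tau\in\Sel_p$ there is a $p$-configuration with $x_1\in[0,1]$ such that $\tau=\tau_x$ away from the points $\pi(x_j)$.
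\end{notation}

\begin{lemma}\label{compact}
Every sequence in $\Sel_p$ has a subsequence $(\tau_m)$ for which there is $\tau\in\Sel_p$ such that, for each $z$ outside a finite set, $\tau_m(z)=\tau(z)$ for all large $m$.
\end{lemma}

\begin{proof}
Represent the selectors by configurations with $x_1\in[0,1]$. Pass to a subsequence along which $\sigma_1,\dots,\sigma_p$ are constant and $x_1,\dots,x_p$ converge, and let $\tau$ be the selector of the limiting configuration.
\end{proof}

The next lemma reflects the relation between flowers and interval exchanges \cite{bremont1,brown}. We include a direct proof.

\begin{lemma}\label{structure}
If $\mu\in\M_p$, then $X=\supp(\mu)$ is a finite disjoint union of minimal sets.
\end{lemma}

\begin{proof}
Let $F\supset X$ be a flower, with selector $\tau$ and discontinuity set $D$. If $I$ is an open arc disjoint from $D$, then $T^{-1}(I)\cap F=\tau(I)$, so
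\begin{equation}\label{samemass}
\mu(\tau I)=\mu(I).
\end{equation}
Let $Y\subset X$ be minimal. Let $Z$ be the closed set of those $z\in Y$ such that $\mu(U\setminus Y)>0$ for every neighbourhood $U$ of $z$. Since $\mu(T^{-1}Y\setminus Y)=0$, we have $TZ\subset Z$. Thus $Z=\emptyset$ or $Z=Y$, and we shall exclude the second case.

Suppose $Y$ is infinite. Call a component of $\T\setminus Y$ a gap, and call it exceptional if its closure meets $D$. Since $TY=Y\subset F$, the map $\tau$ sends each non-exceptional gap onto a shorter gap, which has the same measure by \eqref{samemass}. As $\mu$ is finite, a gap of positive measure must be sent to an exceptional gap by some iterate of $\tau$. There are finitely many exceptional gaps, so the measures of gaps take finitely many values, and only finitely many gaps have positive measure. Hence $Z$ is finite, and $Z\ne Y$.

Suppose $Y$ is a periodic orbit. Call one of the two sides of a point of $Y$ charged if all open arcs adjoining the point on that side have positive measure. The map $T$ permutes the sides, and $\mu(TI)\ge\mu(I)$, so it permutes the charged sides. Short open arcs on charged sides lie in $F$ and miss $D$. So if $I$ is a sufficiently short such arc, then so is $\tau I$. By \eqref{samemass},
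\[
\mu(I)=\mu(\tau^nI)\le\mu\{z:0<d(z,Y)\le K^{-n}\}\to0 .
\]
Therefore no side is charged, and $Z=\emptyset$.

Thus every minimal set $Y\subset X$ is open in $X$. The set $X\cap T^{-1}Y\setminus Y$ is then open in $X$ and null, hence empty. So the points of $X$ lying in no minimal set form a closed forward-invariant set. It contains no minimal set, so it is empty. Finiteness follows from compactness.
\end{proof}

A selector cuts arcs into pieces, so it is convenient to measure oscillation on several arcs at once.

\begin{defn}
For continuous $h:\T\to\R$, an integer $N\ge1$ and $0<\delta\le1$, let $V_h(N,\delta)$ be the supremum of $\sum_i|h(z_i')-h(z_i)|$ over all families of at most $N$ arcs $[z_i,z_i']$ with disjoint interiors and total length at most $\delta$. A continuous function $f$ is \emph{admissible} if $\sum_{n\ge1}V_f(n,K^{-n})<\infty$. With $p$ understood, we then put
\[
W_f(N,\delta)=\sum_{n=1}^\infty V_f(N+np,K^{-n}\delta).
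\]
\end{defn}

The $n$-th term here is at most $(N+p)V_f(n,K^{-n})$. So $W_f$ is finite, and $W_f(N,\delta)\to0$ as $\delta\to0$ by dominated convergence. Also
\begin{equation}\label{recursion}
W_f(N,\delta)=V_f(N+p,\delta/K)+W_f(N+p,\delta/K).
\end{equation}
Inequalities such as $V_u\le W_f+L\delta$ are understood to hold at every $(N,\delta)$.

\begin{remark}\label{holder}
If $f$ is H\"older with exponent $\theta\in(0,1]$ and constant $H$, then $V_f(N,\delta)\le HN^{1-\theta}\delta^\theta$ by concavity. So $f$ is admissible, and any $\varphi$ with $V_\varphi\le W_f$ is $\theta$-H\"older, with constant $H\sum_{n\ge1}(1+np)^{1-\theta}K^{-n\theta}$. For $\theta=1$ this reads $\Lip(\varphi)\le\Lip(f)/(K-1)$. More generally, $f$ is admissible if it has a modulus of continuity $\omega$ with $\sum n\,\omega(K^{-n})<\infty$.
\end{remark}

\begin{lemma}\label{osc}
\textup{(a)} Let $(x_j),(\sigma_j)$ be a $p$-configuration, and let $g,v:\T\to\R$ be continuous. If $v\circ\pi-g\circ\sigma_j$ is $L$-Lipschitz on $[x_j,x_{j+1}]$ for each $j$, then
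\[
V_v(N,\delta)\le V_g(N+p,\delta/K)+L\delta.
\]
\textup{(b)} Let $f$ be admissible, $u$ continuous, and $0<\lambda\le1$. Suppose that for all $N,\delta$,
\[
V_u(N,\delta)\le V_f(N+p,\delta/K)+\lambda V_u(N+p,\delta/K)+L\delta.
\]
If $\lambda<1$, or if $V_u\le AW_f+B\delta$ for some constants $A,B$, then $V_u\le W_f+\frac{LK}{K-1}\delta$.
\end{lemma}

\begin{proof}
(a) Cutting $N$ arcs at the points $\pi(x_j)$ produces at most $N+p$ arcs. The images of their interiors under $\tau_x$ are disjoint arcs of total length at most $\delta/K$. The estimate follows from the triangle inequality.

(b) Iterating $n$ times gives the stated bound up to an error $\lambda^nV_u(N+np,K^{-n}\delta)$. In the first case this is at most $2\lambda^n(N+np)\|u\|$, which tends to $0$. In the second case it tends to $0$ because $W_f(N+np,K^{-n}\delta)$ is a tail of the series $W_f(N,\delta)$.
\end{proof}

\section{Flattening at the highest level}\label{level}

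\begin{defn}
A continuous function $\varphi$ \emph{flattens $f$ on $F$ at level $c$} if $f+\varphi-\varphi\circ T=c$ on $F$. We write
\[
\alpha_p(f)=\sup_{\nu\in\M_p}\int f\,d\nu .
\]
\end{defn}

The level $c$ is the integral of $f$ with respect to any invariant measure carried by $F$. So $c\le\alpha_p(f)$ if $F$ has at most $p$ petals. To show that this bound is attained, we first solve a discounted problem. For $0<\lambda<1$ and a selector $\tau$, put
\[
u_\tau=\sum_{n=1}^\infty\lambda^nf\circ\tau^n,\qquad\text{so that}\qquad u_\tau=\lambda(f+u_\tau)\circ\tau.
\]
Each $\tau^n$ is piecewise Lipschitz, and the series converges uniformly. Hence $u_\tau$ has one-sided limits everywhere. It is continuous at each point whose $\tau$-orbit avoids the discontinuities of $\tau$, and so outside a countable set.

\begin{prop}\label{discount}
Let $f$ be continuous, $0<\lambda<1$ and $\tau_0\in\Sel_p$. There exist $\tau\in\Sel_p$ and a continuous function $u$ such that $u=\lambda(f+u)\circ\tau$, and $u\ge u_{\tau_0}$ Lebesgue almost everywhere.
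\end{prop}

\begin{proof}
If $\tau_m$ and $\tau$ are as in Lemma~\ref{compact}, then $u_{\tau_m}\to u_\tau$ boundedly outside a countable set, because $\tau$ is injective. So among those $\tau\in\Sel_p$ with $u_\tau\ge u_{\tau_0}$ almost everywhere, there is one which maximizes the Lebesgue integral of $u_\tau$. Fix this $\tau$, and put $g=f+u_\tau$.

Let $w\in\R$, and let $\sigma^-$ and $\sigma^+$ be the branches which agree with $\tau\circ\pi$ just to the left and just to the right of $w$. Put $g^\pm=g\circ\sigma^\pm$. We claim that
\begin{equation}\label{firstorder}
g^-(w+)\le g^+(w+)\qquad\text{and}\qquad g^+(w-)\le g^-(w-).
\end{equation}
If the first inequality fails, then $\sigma^-\ne\sigma^+$, and $g^->g^+$ on a short interval $(w,w+\zeta)$. Define $\tau'$ by using $\sigma^-$ on $\pi([w,w+\zeta))$ and $\tau$ elsewhere. This merely moves a discontinuity, so $\tau'\in\Sel_p$. The function $G=\lambda(g\circ\tau'-g\circ\tau)$ is positive on an arc, and non-negative except possibly at $\pi(w)$. Now $u_{\tau'}-u_\tau=G+\lambda(u_{\tau'}-u_\tau)\circ\tau'$, so outside a countable set
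\[
u_{\tau'}-u_\tau=\sum_{n=0}^\infty\lambda^nG\circ(\tau')^n\ge G .
\]
This contradicts the choice of $\tau$. The second inequality is proved by moving the discontinuity to the left.

The jump of $u_\tau$ at $\pi(w)$ is $\lambda\bigl(g^+(w+)-g^-(w-)\bigr)$. By \eqref{firstorder},
\[
g^-(w+)-g^-(w-)\ \le\ g^+(w+)-g^-(w-)\ \le\ g^+(w+)-g^+(w-).
\]
Since $f$ is continuous, the outer terms are, up to sign, the jumps of $u_\tau$ at $\sigma^-(w)$ and $\sigma^+(w)$. So the supremum $\Delta<\infty$ of the absolute values of the jumps of $u_\tau$ satisfies $\Delta\le\lambda\Delta$, and $\Delta=0$.

Therefore $u(z)=u_\tau(z+)=u_\tau(z-)$ defines a continuous function, equal to $u_\tau$ outside a countable set. The identity $u=\lambda(f+u)\circ\tau$ holds outside a countable set, and hence everywhere, since $\tau$ is continuous from one side at each point.
\end{proof}

\begin{theorem}\label{highest}
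Let $T$ be an expanding map of $\T$, let $f$ be admissible, and let $p\ge1$. Then $f$ can be flattened at level $\alpha_p(f)$ on a flower with at most $p$ petals, by a function $\varphi$ with $V_\varphi\le W_f$.
\end{theorem}

\begin{proof}
Let $\mu\in\M_p$ be ergodic. We can choose $\tau_0\in\Sel_p$ whose flower carries $\mu$ and whose discontinuity set $D$ is $\mu$-null. This is automatic if $\mu$ is non-atomic. Otherwise $\mu$ lives on a periodic orbit. If a point $z$ of this orbit lies in $D$, then its pre-image on the orbit is one of $\tau_0(z\pm)$, and we prolong the corresponding branch slightly past $z$.

Now $\tau_0\circ T$ is the identity $\mu$-almost everywhere, so $\tau_0$ preserves $\mu$. In particular $\mu$-almost every $\tau_0$-orbit avoids $D$, so $u_{\tau_0}$ is continuous at $\mu$-almost every point. The function $u$ of Proposition~\ref{discount} satisfies $u\ge u_{\tau_0}$ at all such points. Hence
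\[
(1-\lambda)\max u\ \ge\ (1-\lambda)\int u_{\tau_0}\,d\mu\ =\ \lambda\int f\,d\mu .
\]
Also $(1-\lambda)\|u\|\le\|f\|$, and $V_u\le W_f$ by Lemma~\ref{osc}.

By ergodic decomposition there are ergodic $\mu_m\in\M_p$ with $\int f\,d\mu_m\to\alpha_p(f)$. Apply the above to $\mu_m$, with $\lambda_m\to1$, to obtain $\tau_m$ and $u_m$. Put $\varphi_m=u_m-\max u_m$ and $c_m=(1-\lambda_m)\max u_m$, so that
\[
\varphi_m+c_m=\lambda_m(f+\varphi_m)\circ\tau_m .
\]
The $\varphi_m$ are uniformly bounded and equicontinuous. Along a subsequence, $\varphi_m\to\varphi$ uniformly, $c_m\to c\ge\alpha_p(f)$, and $\tau_m$ tends to some $\tau\in\Sel_p$ as in Lemma~\ref{compact}. Then $V_\varphi\le W_f$, and $\varphi+c=(f+\varphi)\circ\tau$ outside a finite set. By continuity $f+\varphi-\varphi\circ T=c$ on the flower of $\tau$. This also gives $c\le\alpha_p(f)$.
\end{proof}

\begin{remark}
Every invariant measure carried by the flower in Theorem~\ref{highest} attains $\alpha_p(f)$. So if $f$ has a unique maximizing measure $\mu$, and $\mu\in\M_p$, then this flower carries $\mu$. Together with Remark~\ref{holder}, this already answers the specific flattening question of \cite{hj}. Without uniqueness, the proof gives no control over which optimal measures are carried.
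\end{remark}

\section{Flattening on $p$-flowers}\label{pflowers}

\begin{defn}\label{localdef}
A measure $\mu\in\M_p$ is \emph{locally $p$-maximizing} for $f$ if there is $\varepsilon>0$ such that $\int f\,d\nu\le\int f\,d\mu$ for all $\nu\in\M_p$ with $\int d(\cdot,\supp(\mu))\,d\nu<\varepsilon$.
\end{defn}

This holds whenever $\mu\in\M_p$ attains $\alpha_p(f)$, and in particular whenever $\mu\in\M_p$ is maximizing. If $\supp(\mu)$ is uniquely ergodic, it says that $\mu$ is a weak$^*$ local maximum of $\nu\mapsto\int f\,d\nu$ on $\M_p$.

\begin{theorem}\label{main}
Let $T$ be an expanding map of $\T$, let $f$ be admissible, and let $\mu\in\M_p$ be locally $p$-maximizing for $f$. Then there exist a flower $F$ with at most $p$ petals which carries $\mu$, and a continuous function $\varphi$ with $V_\varphi\le W_f$, such that
\[
f+\varphi-\varphi\circ T=\int f\,d\mu\qquad\text{on }F.
\]
In particular, if $f$ is Lipschitz or $\theta$-H\"older then so is $\varphi$.

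If $\mu$ is carried by a $p$-flower $F_0$ all of whose petals meet $\supp(\mu)$, then $F$ may be chosen to have exactly $p$ petals.
\end{theorem}

It suffices to treat the case in which such an $F_0$ exists. Indeed, we may replace $p$ by the least number of petals of a flower carrying $\mu$; this preserves the hypothesis and does not increase $W_f$. Every petal of such a flower meets $\supp(\mu)$, since otherwise it could be removed by prolonging the preceding branch. We may also assume that $\int f\,d\mu=0$.

The flower $F$ will be obtained by sliding the discontinuities of $F_0$ within the gaps of $\supp(\mu)$. There are two obstacles: a discontinuity may be stopped by the end of its gap, and a petal containing a periodic point may shrink to nothing. Lemma~\ref{free} shows that some minimal component of $\supp(\mu)$ meets neither obstacle. The fixed point argument adjusts one constant on each component so as to transfer this property to all of them.

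\begin{notation}
The following is fixed until the end of the proof of Theorem~\ref{main}. Let $\varepsilon$ be as in Definition~\ref{localdef}. Write $X=\supp(\mu)$ and $d_X=d(\cdot,X)$, and let $X_1,\dots,X_r$ be the minimal sets given by Lemma~\ref{structure}. Write $F_0=F(x^0)$, where $x_j^0<x_{j+1}^0$ and $\sigma_j\ne\sigma_{j+1}$ for all $j$. All configurations below use these same branches. Let $a_j$ and $b_j$ be the least and greatest $z\in[x^0_j,x^0_{j+1}]$ with $\sigma_j(z)\in X$, and put
\[
Q=\{x:\ b_{j-1}\le x_j\le a_j\text{ and }x_{j+p}=x_j+1\text{ for all }j\}.
\]
This is a compact box in $\R^p$. Each $x\in Q$ is a configuration, and $X\subset F(x)$.

Call $j$ \emph{thin} if $a_j=b_j$, and in that case put $y_j=\sigma_j(a_j)$. Then $y_j$ is the only point of $X$ in its petal of $F_0$, so it is isolated in $X$. Its minimal set is therefore a periodic orbit, and no other point of $X$ has the same image as $y_j$. Since $\sigma_{j-1}(b_{j-1})$ and $\sigma_{j+1}(a_{j+1})$ belong to $X$, it follows that
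\begin{equation}\label{thin}
b_{j-1}<a_j=b_j<a_{j+1}\qquad\text{for thin }j.
\end{equation}
Choose $\gamma>0$ with $2\gamma<\min(a_j-b_{j-1},a_{j+1}-b_j)$ for all thin $j$. For such $j$, let $U_j=\sigma_j((a_j-\gamma,a_j+\gamma))$, an open neighbourhood of $y_j$. Let $q\ge1$ be a common period of the points $y_j$. Choose $\rho\in(0,\gamma)$ so small that, for some $z_0\in\T$, every thin $j$ and every branch $\sigma$,
\begin{equation}\label{rho}
T^q\sigma([a_j-\rho,a_j+\rho])\subset U_j,\qquad
z_0\notin\bigcup_{n=1}^qT^n\sigma([a_j-\rho,a_j+\rho]).
\end{equation}
This is possible because $T^q\sigma(a_j)=T^qy_j=y_j$. Given $x\in Q$, call $j$ \emph{short} if it is thin and $x_{j+1}-x_j<\rho$. If $j$ is not short then $x_j<x_{j+1}$.
\end{notation}

\begin{lemma}\label{psi}
There exist a continuous $\psi:\T\to\R$ and $A\ge1$ such that $f+\psi=\psi\circ T$ on $X$, and $V_\psi\le A(W_f+\delta)$.
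\end{lemma}

\begin{proof}
The normalised restrictions $\mu_i$ of $\mu$ to the sets $X_i$ lie in $\M_p$ and are carried by $X$. So the integrals $\int f\,d\mu_i$ are non-positive. They average to $0$ with positive weights, so they all vanish.

Put $f_i=f-Cd(\cdot,X_i)$, where $C\varepsilon>\|f\|$, and let $\nu\in\M_p$. If $\int d(\cdot,X_i)\,d\nu\ge\varepsilon$ then $\int f_i\,d\nu<0$. Otherwise $\int f\,d\nu\le0$, so $\int f_i\,d\nu\le-C\int d(\cdot,X_i)\,d\nu$. Hence $\alpha_p(f_i)=0$, and since $X_i$ is minimal, this value is attained only by measures with support $X_i$. The flower provided for $f_i$ by Theorem~\ref{highest} therefore contains $X_i$. So there is $\psi_i$ with $f+\psi_i=\psi_i\circ T$ on $X_i$ and $V_{\psi_i}\le W_{f_i}\le W_f+C\delta/(K-1)$.

Fix Lipschitz functions $\chi_i$ equal to $1$ on $X_i$ and to $0$ on $X\setminus X_i$. Since $V_{\chi_i\psi_i}\le\|\chi_i\|V_{\psi_i}+\|\psi_i\|V_{\chi_i}$, we may take $\psi=\sum_i\chi_i\psi_i$.
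\end{proof}

\begin{lemma}\label{avoid}
Let $x$ be a configuration within distance $\rho$ of $Q$ in the maximum norm. If $j$ is thin and $[x_j,x_{j+1}]\subset[a_j-\rho,a_j+\rho]$, then $\tau_x^n(z_0)\notin U_j$ for all $n\ge1$.
\end{lemma}

\begin{proof}
We have $x_{j-1}\le b_{j-1}+\rho<a_j-\gamma$, and similarly $x_{j+2}>a_j+\gamma$. As $\sigma_{j\pm1}\ne\sigma_j$, this gives $U_j\cap F(x)\subset P_j(x)$. So it is enough to show that no $z_n=\tau_x^n(z_0)$ with $n\ge1$ lies in $P_j(x)$. Otherwise take the least such $n$. The second part of \eqref{rho} excludes $n\le q$, because $T^nz_n=z_0$. If $n>q$, the first part gives $z_{n-q}=T^qz_n\in U_j\cap F(x)\subset P_j(x)$, contrary to the choice of $n$.
\end{proof}

\begin{lemma}\label{free}
Let $x\in Q$, let $\eta>0$, and let $u$ be continuous. Suppose that $h=f-\eta d_X+u-u\circ T$ is non-negative on $F(x)$. Then there is an $i$ for which none of the following holds:
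\begin{enumerate}
\item[(i)] $y_j\in X_i$ for some short $j$;
\item[(ii)] $\sigma_j(a_j)\in X_i$ for some $j$ with $b_{j-1}<x_j=a_j$ and $h(\sigma_{j-1}(x_j))>0$;
\item[(iii)] $\sigma_{j-1}(b_{j-1})\in X_i$ for some $j$ with $b_{j-1}=x_j<a_j$ and $h(\sigma_j(x_j))>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose not. For each $i$ which fails (i), choose a $j$ as in (ii) or (iii). Increase $x_j$ by a small $\zeta>0$ in case (ii), and decrease it by $\zeta$ in case (iii), doing the same at all indices congruent to $j$ modulo $p$. No residue class is chosen twice. The interval which is shortened has index $j$ in case (ii) and $j-1$ in case (iii). That index is not short, because $i$ fails (i), so the interval has positive length. Hence for small $\zeta$ we obtain a configuration $x^\zeta$. By continuity of $h$, we still have $h\ge0$ on $F(x^\zeta)$.

Let $\nu_\zeta\in\M_p$ be an accumulation point of \eqref{empirical}, for the selector $\tau_{x^\zeta}$ and the point $z_0$. We claim that for small $\zeta$, the support of $\nu_\zeta$ contains none of the $X_i$. If $j$ is short then $[x_j,x_{j+1}]\subset(a_j-\rho,a_j+\rho)$, so Lemma~\ref{avoid} applies to $x^\zeta$ and gives
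\begin{equation}\label{null}
\nu_\zeta(U_j)=0\qquad\text{for all short }j.
\end{equation}
This deals with case (i). In case (ii) we have $x^\zeta_{j-1}<a_j<x^\zeta_j$. So the only pre-image of $\pi(a_j)$ in $F(x^\zeta)$ is $\sigma_{j-1}(a_j)$, and $F(x^\zeta)$ omits the point $\sigma_j(a_j)$ of $X_i$. Case (iii) is symmetric, and the claim follows.

Since $\supp(\nu_\zeta)$ contains some minimal set, it is not a subset of $X$. Integrating $h\ge0$ therefore gives
\[
\int f\,d\nu_\zeta\ \ge\ \eta\int d_X\,d\nu_\zeta\ >\ 0 .
\]
If $\mu$ attains $\alpha_p(f)$, this is already a contradiction. In general it forces $\int d_X\,d\nu_\zeta\ge\varepsilon$, and so $\int f\,d\nu_\zeta\ge\eta\varepsilon$. Let $\nu$ be an accumulation point of $\nu_\zeta$ as $\zeta\to0$. Then $\nu$ is invariant, is carried by $F(x)$, satisfies \eqref{null}, and has $\int f\,d\nu>0$.

Whenever $x_j=x_{j+1}$, the index $j$ is short; replace each such interval by $[a_j-\rho,a_j+\rho]$. By \eqref{thin} no two of these indices are adjacent, and as $\rho<\gamma$ the result is a point $x^*\in Q$ with $x^*_j<x^*_{j+1}$ for all $j$. By \eqref{rho}, the set $F(x)\setminus F(x^*)$ is covered by the $\nu$-null sets $T^{-q}U_j$ with $j$ short. So the $p$-flower $F(x^*)$ carries both $\mu$ and $\nu$, and $(1-s)\mu+s\nu\in\M_p$ for $0<s<1$. For small $s$ this contradicts Definition~\ref{localdef}.
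\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\psi$, $A$ and $\chi_i$ be as in Lemma~\ref{psi} and its proof. Let $\ell$ be the least positive value of $a_j-b_{j-1}$, or $1$ if there is none. Define
\begin{gather*}
C_0=\|\psi\|,\qquad C_1=W_f(1,1)+\frac{K}{K-1}\Bigl(1+\frac{1+2C_0}{\ell}\Bigr),\\
R=C_1+2C_0+\|f\|+2,
\end{gather*}
and choose $B\ge A$ such that
\begin{equation}\label{B}
B(1-1/K)\ \ge\ 1+2(R+C_0)/\ell+R\sum_i\Lip(\chi_i).
\end{equation}
Let $\U$ be the set of continuous $u$ with $V_u\le AW_f+B\delta$ such that, on each $X_i$, the difference $u-\psi$ is a constant $t_i=t_i(u)\in[0,R]$. This set is convex, contains $\psi$, and is compact in $C(\T)$ by the Arzel\`a--Ascoli theorem. Write $[s]_a^b$ for the point of $[a,b]$ nearest to $s$, and $s^+=\max(s,0)$.

\smallskip
\emph{Step 1: a self-map of $Q\times\U$.}
Fix $0<\eta\le1$. Given $(x,u)\in Q\times\U$, put
\[
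g=[f-\eta d_X+u]_{-R-C_0}^{R+C_0},\qquad J_j=g(\sigma_{j-1}(x_j))-g(\sigma_j(x_j)).
\]
On $X$ we have $f+u=u\circ T\in[-C_0,R+C_0]$, so
\begin{equation}\label{onX}
g=u\circ T\qquad\text{on }X.
\end{equation}
In particular $J_j=0$ if $b_{j-1}=a_j$. For $z\in[x_j,x_{j+1}]$ define
\[
v(\pi z)=g(\sigma_j(z))+e_j(z),\qquad
e_j(z)=\begin{cases}
J_j\dfrac{a_j-z}{a_j-b_{j-1}}&\text{if }z<a_j,\\[2mm]
0&\text{if }a_j\le z\le b_j,\\[1mm]
-J_{j+1}\dfrac{z-b_j}{a_{j+1}-b_j}&\text{if }z>b_j.
\end{cases}
\]
Since $e_j(x_j)-e_{j-1}(x_j)=J_j$, the two definitions of $v(\pi x_j)$ agree. So $v(\pi z)$ is jointly continuous in $(x,u,z)$. Every point of $X$ is $Ty$ for some $y\in X$, and $y=\sigma_j(z)$ for some $j$ and $z\in[a_j,b_j]$. Hence $v=u$ on $X$, by \eqref{onX}. Truncation does not increase oscillations, so Lemma~\ref{osc}(a) gives
\begin{equation}\label{Vv}
V_v(N,\delta)\le (V_f+V_u)(N+p,\delta/K)+\bigl(1+\max_j|J_j|/\ell\bigr)\delta .
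\end{equation}

Define the \emph{strain} on $X_i$ to be
\[
S_i=\sum_{\sigma_j(a_j)\in X_i}J_j^+\ +\sum_{\sigma_{j-1}(b_{j-1})\in X_i}(-J_j)^+\ +\sum_{j\text{ thin},\ y_j\in X_i}(\rho-x_{j+1}+x_j)^+,
\]
where each sum is over the indicated $j\in\{1,\dots,p\}$. Finally put
\[
x_j'=[x_j+J_j]_{b_{j-1}}^{a_j},\qquad t_i'=[t_i+S_i-\eta]_0^R,\qquad u'=v+\sum_i(t_i'-t_i)\chi_i .
\]
Then $x'\in Q$, and $u'-\psi=t_i'$ on $X_i$. Since $|J_j|\le2(R+C_0)$ and $|t_i'-t_i|\le R$, it follows from \eqref{Vv}, \eqref{B} and \eqref{recursion} that
\[
V_{u'}(N,\delta)\le (V_f+AW_f)(N+p,\delta/K)+B\delta\le AW_f(N,\delta)+B\delta .
\]
Thus $(x,u)\mapsto(x',u')$ is a continuous self-map of $Q\times\U$. By Schauder's theorem it has a fixed point, which we now denote by $(x,u)$. At this point $t_i'=t_i$ for all $i$, so $v=u$, and
\begin{align}
J_j>0&\ \Rightarrow\ b_{j-1}<x_j=a_j, & J_j<0&\ \Rightarrow\ b_{j-1}=x_j<a_j,\label{fixx}\\
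t_i<R&\ \Rightarrow\ S_i\le\eta, & S_i<\eta&\ \Rightarrow\ t_i=0.\label{fixt}
\end{align}

\smallskip
\emph{Step 2: a bound independent of $R$.}
Suppose $J_j\ne0$. By \eqref{fixx}, the smaller of the two values $g(\sigma_{j-1}(x_j))$ and $g(\sigma_j(x_j))$ is taken at a point of some $X_i$, and $|J_j|\le S_i$ for this $i$. If $t_i<R$, then $|J_j|\le\eta\le1$ by \eqref{fixt}. If $t_i=R$, then the smaller value is at least $R-C_0$ by \eqref{onX}, while the larger is at most $R+C_0$. In either case $|J_j|\le1+2C_0$. Applying Lemma~\ref{osc}(b) to \eqref{Vv}, with $v=u$, we obtain
\begin{equation}\label{apriori}
\max u-\min u\le C_1 .
\end{equation}
As $u\ge-C_0$ on $X$, it follows that $f-\eta d_X+u>-R$ everywhere. The lower truncation is therefore inactive, so $g\le f-\eta d_X+u$.

\smallskip
\emph{Step 3: all strains are small.}
By \eqref{fixx}, $e_j\le0$ on $[x_j,x_{j+1}]$. So $h=f-\eta d_X+u-u\circ T$ satisfies
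\begin{equation}\label{sub}
h(\sigma_j(z))\ \ge\ g(\sigma_j(z))-u(\pi z)\ =\ -e_j(z)\ \ge\ 0\qquad(x_j\le z\le x_{j+1}).
\end{equation}
If $J_j>0$ then $e_{j-1}(x_j)=-J_j$, so $h(\sigma_{j-1}(x_j))>0$. If $J_j<0$ then $e_j(x_j)=J_j$, so $h(\sigma_j(x_j))>0$. Thus every $i$ with $S_i>0$ satisfies one of the conditions (i)--(iii) of Lemma~\ref{free}. By that lemma some $S_i$ vanishes, and then $t_i=0$ by \eqref{fixt}.

Now \eqref{apriori} gives $u\le C_0+C_1$ everywhere. So the upper truncation is also inactive, and the first inequality in \eqref{sub} is an equality. Moreover $t_m\le2C_0+C_1<R$ for \emph{every} $m$, so all the strains are at most $\eta$. Hence $|J_j|\le\eta$ for all $j$, and
\begin{equation}\label{approx}
|f-\eta d_X+u-u\circ T|\le\eta\ \text{ on }F(x),\qquad x_{j+1}-x_j\ge\rho-\eta\ \text{ for thin }j.
\end{equation}

\smallskip
\emph{Step 4: the limit.}
The compact set $Q\times\U$ does not depend on $\eta$. Let $(\bar x,\varphi)$ be an accumulation point of the fixed points as $\eta\to0$. By \eqref{approx}, $f+\varphi-\varphi\circ T=0$ on $F(\bar x)$, and no index is short for $\bar x$. So $F=F(\bar x)$ is a $p$-flower containing $X$. Finally $V_\varphi\le W_f$ by Lemma~\ref{osc} with $L=0$, and the H\"older and Lipschitz assertions follow from Remark~\ref{holder}.
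\end{proof}

\begin{remark}
When $T$ is Lipschitz and orientation-preserving and $f$ is Lipschitz, Theorem~\ref{main} shows that every locally $p$-maximizing measure is carried by a flower solving the at most $p$ scalar equations of \cite[Thm.~3.6]{hj}. One cannot require in addition that $f+\varphi-\varphi\circ T$ attain its maximum on $F$, even when $p=1$ and $\mu$ is the unique maximizing measure \cite[Example~4.12]{hj}.
\end{remark}

We turn to the second question of \cite{hj}.

\begin{cor}\label{isolate}
For every $\mu\in\M_p$ there is a flower with at most $p$ petals which carries exactly the same invariant measures as $\supp(\mu)$. In particular, $\mu$ is the only invariant measure carried by some flower if and only if $\supp(\mu)$ is uniquely ergodic, and in that case $p$ petals suffice.
\end{cor}

\begin{proof}
The measure $\mu$ is maximizing for $f=-d(\cdot,\supp(\mu))$. By Theorem~\ref{main}, $f$ can be flattened at level $0$ on a flower $F\supset\supp(\mu)$ with at most $p$ petals. Any invariant measure carried by $F$ gives $f$ integral $0$, so it is carried by $\supp(\mu)$. For the second assertion, note that any flower carrying $\mu$ carries all invariant measures on $\supp(\mu)$.
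\end{proof}

\begin{example}\label{keaneexample}
Let $T(z)=kz\pmod1$, where $k\ge2$. We construct an ergodic measure, carried by a flower, whose support is not uniquely ergodic. The method is to code an interval exchange, as in \cite{bremont1,brown}.

Keane \cite{keane} found a minimal exchange $E:[0,1)\to[0,1)$ of four half-open intervals with two distinct ergodic probability measures $m_1,m_2$. By minimality, both are non-atomic and fully supported, and distinct points have distinct itineraries. Label the four intervals from left to right by the words
\[
0001001,\qquad0001011,\qquad0001101,\qquad0001111,
\]
and let $w(t)$ be the label of the interval containing $t$. Let $H(t)$ be the number with base-$k$ expansion $w(t)w(Et)w(E^2t)\cdots$. Then $H$ is strictly increasing and right-continuous, and $T^7\circ H=H\circ E$.

Let $Y=\bigcup_{n=1}^7T^nH([0,1))$, and let $z=T^nH(t)$ with $1\le n\le7$. In a concatenation of labels, the block $000$ occurs only at the start of a label. So the first nine digits of $z$ determine $n$, and then $z$ determines $t$. The point $T^{n-1}H(t)\in Y$ equals $(z+c(z))/k$, where $c(z)$ is the $n$-th digit of $w(t)$, and every point of $Y$ arises in this way. Among points of $Y$ with given first nine digits, $z$ is an increasing function of $Et$, while $w(t)$ is a step function of $Et$. So $c(z)$ changes only finitely often as $z$ increases through $Y$. Hence $z\mapsto(z+c(z))/k$ agrees with a pre-image selector at all but finitely many points of $Y$, and some flower contains all but finitely many points of $Y$.

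This flower carries the non-atomic ergodic measures $\mu_i=\frac17\sum_{n=0}^6T^n_*H_*m_i$, for $i=1,2$. They are distinct, since on the numbers beginning with $000$ they restrict to $\frac17H_*m_i$. Both have support $\overline Y$, by the right-continuity of $H$. So every flower which carries $\mu_1$ also carries $\mu_2$.

The same example shows that Theorem~\ref{main} needs some regularity of $f$. By \cite{unique}, every ergodic measure is the unique maximizing measure of some continuous function. If $f$ is such a function for $\mu_1$, then $\int f\,d\mu_1\ne\int f\,d\mu_2$, so $f$ cannot be flattened on any flower carrying $\mu_1$.
\end{example}

\begin{example}
In the first part of Theorem~\ref{main}, ``at most $p$'' cannot be replaced by ``exactly $p$''. Let $T(z)=3z\pmod1$ and $f=-d(\cdot,0)$. The Dirac measure at $0$ is maximizing, and it is carried by flowers with arbitrarily many petals. Suppose that a Lipschitz function $\varphi$ flattens $f$ on a $p$-flower with selector $\tau$. Lemma~\ref{osc} gives $\Lip(\varphi)\le1/2$, so $g=f+\varphi$ is strictly increasing on $[-1/2,0]$ and strictly decreasing on $[0,1/2]$. At each discontinuity $z$ of $\tau$ we have $g(\tau(z-))=g(\tau(z+))$. So the points $\tau(z\pm)$ bound a subinterval of $(-1/2,1/2)$ which contains $0$ and has length $1/3$ or $2/3$. For each of these lengths, at most one such interval has equal values of $g$ at its ends. Hence $p\le2$.
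\end{example}

\end{document}
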